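\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the detection boundary for maximal thresholding tests under column-wise dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhong, Chen and Xu [\textit{Ann. Statist.} \textbf{41} (2013) 2820--2851] showed that the maximal $L_2$-thresholding test for a sparse high-dimensional mean has the same detection boundary as Higher Criticism, for non-Gaussian data with mixing coordinates. We give a short proof that needs no limit law for the statistic. Above the boundary, Chebyshev's inequality at one threshold gives the power. Below it, the signals move the statistic by a polynomially small amount, and the null statistic is unlikely to lie that close to the critical value. Apart from textbook facts, the only result quoted is Cram\'er's univariate moderate deviation theorem. The same estimates give the power comparison with the $L_1$ and Higher Criticism tests.
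\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62H15; secondary 62G20.

\noindent\textit{Key words.} Anti-concentration, detection boundary, Lindeberg method, sparse signal, thresholding, weak dependence.

\section{Introduction}

Suppose that we observe
\[
\mathbf X_i=\mathbf W_i+\boldsymbol\mu,\qquad i=1,\ldots,n,
\]
where the $\mathbf W_i=(W_{i1},\ldots,W_{ip})^T$ are independent copies of a centered vector whose coordinates have unit variance and may be dependent. The null hypothesis is $H_0:\boldsymbol\mu=0$. Under the alternative $H_1$, the mean $\mu_j$ equals $\sqrt{2r\log(p)/n}$ on a set $A$ of $m=\lfloor p^{1-\beta}\rfloor$ coordinates and vanishes elsewhere. Here $\beta\in(1/2,1)$ and $r>0$ are fixed.

For independent Gaussian coordinates, Ingster (1997) found that the hypotheses can be separated when $r$ exceeds
\[
\varrho^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le 3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1,\end{cases}
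\]
and not when $r$ is smaller. Donoho and Jin (2004) proved that Higher Criticism (HC) reaches this boundary adaptively. Hall and Jin (2008, 2010) examined the effect of dependence, and Delaigle, Hall and Jin (2011) that of non-normality. Zhong, Chen and Xu (2013), henceforth ZCX, replaced the exceedance counts in HC by thresholded $L_1$ and $L_2$ sums. Their main result, Theorem~3, is that the maximal $L_2$ test has boundary $\varrho^*$ under mixing. Their Theorem~4 compares the three tests.

The proof in ZCX goes through a Gumbel limit. It uses variance asymptotics under dependence, a finite-dimensional central limit theorem, a tightness argument based on entropy, and the extreme value theory of the Ornstein--Uhlenbeck process. A second Gumbel limit is then needed under $H_1$, along with an analysis of four parameter regions. Chen, Li and Zhong (2014) take the Gumbel route for two samples. Closest to the present paper in method is Qiu (2025), who develops a Gaussian approximation for empirical processes of dependent observations and derives from it the null limits of the HC and multi-level thresholding statistics. Arias-Castro, Cand\`es and Plan (2011) obtain simple null bounds by discretizing HC, which changes the test.

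We keep the $L_2$ test of ZCX and bypass all of these steps. Compute the statistic with and without the signals, from the same noise. Below the boundary, a first moment bound shows that the two values are polynomially close. So it suffices to know that the null statistic puts little mass in a short window around the critical value. Since a thresholded sum is monotone in the threshold, rounding the \emph{rejection boundary} to integers reduces this to a question about finitely many sums, with no tightness argument. One Lindeberg replacement makes these sums Gaussian. Their covariance is never evaluated, because the window bound holds for every covariance.

The individual tools are known. The one-threshold power argument is that of Donoho and Jin (2004). The smooth maximum is used as in Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013), and the Lindeberg method under mixing as in Rio (1997). Lemma~\ref{lem:ac} is a crude form of the inequality of Nazarov (2003); see also Chernozhukov, Chetverikov and Kato (2015, 2017). The comparison with Brownian motion uses the device of Anderson (1955). Our contribution is the reduction that lets these tools replace the limit theory.

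Section~2 gives the conditions and the moment bounds. Section~3 states the detection boundary, and Section~4 the power comparison. Section~5 comments on the scope of the results. The proofs are in the Appendix.

\section{Single threshold test statistic}

Fix $\eta\in(0,1)$ and $\gamma\in\{0,1,2\}$. The index $\gamma$ is suppressed until Section~4. Write
\[
L=\log p,\qquad \delta=L^{-2},\qquad a=\sqrt{2rL},\qquad \tau=\sqrt{2(1-\eta)L},\qquad Z_j=n^{-1/2}\sum_{i=1}^nW_{ij}.
\]
A threshold $t\in[0,\tau]$ corresponds to the level $s=t^2/(2L)\in[0,1-\eta]$ of ZCX. Let $N$ be standard normal, with density $\phi$ and survival function $\bar\Phi$. Put
\[
f_t(x)=|x|^\gamma I(|x|\ge t),\qquad T(t)=\sum_{j=1}^pf_t(\sqrt n\bar X_j),\qquad \sigma^2(t)=pEf_t(N)^2 .
\]
The standardized statistic is $U(t)=\{T(t)-\hat\mu(t)\}/\sigma(t)$, where $\hat\mu(t)$ approximates the null mean $\mu_0(t)$ of $T(t)$. For $\gamma=2$ we have $\sigma^2(t)=p\{2(t^3+3t)\phi(t)+6\bar\Phi(t)\}$, which is exactly the normalization of ZCX.

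We work under the following conditions.
\begin{itemize}
\item[(R.1)] As $n\to\infty$, $p\to\infty$ and $\log p=o(n^{1/3})$.
\item[(R.2)] For some $h>0$, $Ee^{h|W_{1j}|}$ is bounded uniformly in $j$ and $n$.
\item[(R.3)] Under $H_0$, and under $H_1$ given $A$, the maximal correlation $\rho(d)$ between $(|\bar X_j|)_{j\le l}$ and $(|\bar X_j|)_{j\ge l+d}$ is at most $C\theta^d$ for all $l$ and $d$. Here $C$ and $\theta<1$ are constants.
\item[(R.4)] The function $\hat\mu$ is nonrandom, and $\sup_{0<t\le\tau}|\hat\mu(t)-\mu_0(t)|/\sigma(t)\to0$.
\end{itemize}
These follow from (C.1), (C.2), (C.5) and (2.6) of ZCX, whose bounds we read as uniform in the coordinate and the threshold. In particular, their (C.5) bounds the mixing coefficients of $n\bar X_j^2I(n\bar X_j^2>2sL)$. As $s\downarrow0$ the associated $\sigma$-fields increase to those of the $|\bar X_j|$, and (R.3) follows by $L^2$ martingale convergence. We need neither stationarity nor their condition (C.3). All our estimates are uniform in $A$, so the random placement of signals in their (C.4) is covered by conditioning.

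By (R.3), with $C_0=1+2\sum_{d\ge1}C\theta^d$, any functions $h_j$ satisfy
\begin{equation}\label{eq:var}
\Var\sum_jh_j(|\bar X_j|)\le C_0\sum_jEh_j(|\bar X_j|)^2 .
\end{equation}

The contribution of the signals, and its standardized mean, are
\[
D(t)=\sum_{j\in A}f_t(Z_j+a),\qquad \Delta(t)=ED(t)/\sigma(t).
\]
Their size is governed by the exponents
\[
\kappa(s)=\frac{1+s}2-\beta-(\sqrt s-\sqrt r)_+^2,\qquad \kappa_\eta=\max_{0\le s\le1-\eta}\kappa(s).
\]
The function $\kappa$ increases on $[0,r]$ and equals $1/2-\beta+r-(\sqrt s-2\sqrt r)^2/2$ for $s\ge r$. Its unique maximizer on $[0,1-\eta]$ is therefore $s_*=\min(4r,1-\eta)$. To handle all thresholds at once we use the envelope
\[
\bar f(x)=\sup_{0\le t\le\tau}f_t(x)/\sigma(t).
\]

\begin{proposition}\label{prop:mom}
Under \textup{(R.1)--(R.4)}, the following hold uniformly in $j$ and in $t=\sqrt{2sL}\in[0,\tau]$.

\textup{(i)} For fixed $q\ge1$ and $z\in\{0,a\}$,
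\[
Ef_t(Z_j+z)^q=\{1+o(1)\}Ef_t(N+z)^q=p^{o(1)}e^{-(t-z)_+^2/2}.
\]
In particular, $\sigma(t)=p^{(1-s)/2+o(1)}$ and $\Delta(t)=p^{\kappa(s)+o(1)}$.

\textup{(ii)} $E\bar f(Z_j)^3\le p^{-1-\eta/2+o(1)}$, and $mE\bar f(Z_j+z)\le p^{\kappa_\eta+o(1)}$ for $z\in\{0,a\}$.

\textup{(iii)} If $\kappa_\eta>0$ and $t>0$, then under $H_1$, $E\{U(t)-\Delta(t)\}^2\le p^{\kappa_\eta+o(1)}$. The same bound holds for $\Var\{D(t)/\sigma(t)\}$, including at $t=0$.
\end{proposition}

\section{Maximal thresholding}

The maximal thresholding test rejects $H_0$ when
\[
M=\sup_{0<t\le\tau}U(t)
\]
exceeds a nonrandom critical value $B=B_n$. Let $T^\circ$ and $M^\circ$ be the versions of $T$ and $M$ computed from the noise $\mathbf W_i$ alone, so that they have the null distribution. The next result is all we need to know about that distribution.

\begin{proposition}\label{prop:null}
Under \textup{(R.1)--(R.4)}, there are constants $C,c_0>0$ such that, for every sequence $B\ge3$,
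\begin{align}
P(B-\delta<M^\circ\le B+\delta)&\to0,\label{eq:window}\\
P(M^\circ>B)&\le CLe^{-c_0B^2}+o(1).\label{eq:tail}
\end{align}
\end{proposition}

Let $\mathrm{Err}=P(M>B\mid H_0)+P(M\le B\mid H_1)$ be the sum of the two error probabilities.

\begin{theorem}\label{thm:main}
Assume \textup{(R.1)--(R.4)}.

\textup{(i)} If $\kappa_\eta>0$, $B^2/\log L\to\infty$ and $1\le B\le p^{o(1)}$, then $\mathrm{Err}\to0$.

\textup{(ii)} If $\kappa_\eta<0$, then $\mathrm{Err}\to1$ for every sequence $B\ge3$.
\end{theorem}

At nominal level $\alpha$, ZCX use the critical value
\[
\mathcal B_\alpha=\frac{-\log\{-\log(1-\alpha)\}+2\log L+\frac12\log\log L-\frac12\log\{4\pi/(1-\eta)^2\}}{\sqrt{2\log L}} .
\]
It tends to infinity when $\alpha$ is fixed or tends to zero. For $\alpha_n=\bar\Phi(L^\varepsilon)$ it is asymptotic to $L^{2\varepsilon}/(2\sqrt{2\log L})$, which meets the requirements of part~(i). Moreover, $\kappa_\eta$ increases as $\eta\downarrow0$ to
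\[
\kappa_0=\begin{cases}r-\beta+1/2,&r\le1/4,\\ 1-\beta-(1-\sqrt r)_+^2,&r>1/4,\end{cases}
\]
and $\kappa_0$ has the sign of $r-\varrho^*(\beta)$. Taking $\gamma=2$, we obtain Theorem~3 of ZCX.

\begin{corollary}\label{cor}
Assume \textup{(R.1)--(R.4)}, and let $B=\mathcal B_{\alpha_n}$.

\textup{(i)} If $r>\varrho^*(\beta)$, $\eta$ is sufficiently small and $\alpha_n=\bar\Phi(L^\varepsilon)$ for some $\varepsilon>0$, then $\mathrm{Err}\to0$.

\textup{(ii)} If $r<\varrho^*(\beta)$, then $\mathrm{Err}\to1$ for every $\eta$ and every sequence $\alpha_n\to0$.
\end{corollary}

ZCX describe $\eta$ as arbitrarily small. Theorem~\ref{thm:main} shows that it must be small in terms of $(r,\beta)$. For example, if $\beta>1-\eta/2$, then $\kappa_\eta<0$ for all $r$.

\section{Power comparison}

We now restore the index $\gamma$, and write $\Omega_\gamma=P(M_\gamma>\mathcal B_\alpha\mid H_1)$ for a fixed $\alpha\in(0,1)$. The cases $\gamma=0,1,2$ are the HC, $L_1$ and $L_2$ tests.

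\begin{theorem}\label{thm:power}
Assume \textup{(R.1)--(R.4)} for $\gamma=0,1,2$, and let $\kappa_\eta>0$. Then

\textup{(i)} $\Omega_\gamma\to1$ for each $\gamma$;

\textup{(ii)} $P(M_0<M_1<M_2\mid H_1)\to1$.
\end{theorem}

For $\gamma=0,1$, ZCX use normalizations equal to $\{1+o(1)\}\sigma_\gamma$ at each fixed $s>0$. The proof of (i) uses only the level $s_*$, so it applies to their versions as well. Since $2\beta-1>\varrho^*(\beta)$, part~(i) yields both limiting assertions of their Theorem~4 for small $\eta$. These are that $\Omega_0\le\Omega_1\le\Omega_2$, up to $o(1)$, when $r>2\beta-1$, and that the powers are equivalent when $\varrho^*(\beta)<r\le2\beta-1$.

Part~(ii), which we state for the normalization $\sigma_\gamma$, is the ordering of the statistics from which ZCX derive their comparison when $r>2\beta-1$. It holds in the whole detectable region, including the range $r\le 2\beta-1$ in which their first-order analysis does not separate the tests. We make no claim about the order of the powers at finite $n$.

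\section{Discussion}

We have not proved the Gumbel limit in Theorem~2 of ZCX. That limit needs a more accurate centering than the detection boundary does. Subtracting $\sigma(t)(\log L)^{-1/4}$ from $\hat\mu(t)$ preserves (R.4), but shifts $\sqrt{2\log L}\,M$ by a diverging amount. The window bound \eqref{eq:window} is unaffected by such a shift, which is why Theorem~\ref{thm:main} holds under (R.4) alone.

Condition (R.4) takes the centering to be nonrandom, as is the one specified in ZCX. A data-dependent centering with uniform error $o_P(\sigma)$ under both hypotheses changes $M$ by $o_P(1)$, so Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:power} still apply. The proof of Theorem~\ref{thm:main}(ii) allows a data-dependent correction of size $o_P(\delta\sigma)$.

Finally, part~(ii) of Theorem~\ref{thm:main} concerns these particular tests. Procedures that exploit the dependence can succeed below $\varrho^*$; see Hall and Jin (2010).

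\appendix
\section*{Appendix: Technical details}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$, $j$, $t$, $A$ or $B$. We use the standard hazard rate bound
\begin{equation}\label{eq:hazard}
\phi(u)\le(1+u_+)\bar\Phi(u),\qquad u\in\mathbb R.
\end{equation}
We also use Cram\'er's theorem in the following form [Petrov (1995), Chapter~5; for the uniformity, Chen, Fang and Shao (2013), Proposition~4.5]. If $\xi_1,\ldots,\xi_n$ are i.i.d.\ with mean $0$, variance $1$ and $Ee^{h|\xi_1|}\le C_1$, then for large $n$
\[
P\Bigl(n^{-1/2}\sum_i\xi_i\ge x\Bigr)=\bar\Phi(x)\bigl[1+O\{(1+x^3)/\sqrt n\}\bigr],\qquad 0\le x\le n^{1/6},
\]
with constants depending only on $h$ and $C_1$.

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
(i) Put $u_0=z+4\sqrt L$. Since $\sqrt L=o(n^{1/6})$, Cram\'er's theorem for $Z_j$ and $-Z_j$ gives
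\begin{equation}\label{eq:cramer}
P(|Z_j+z|\ge u)=\{1+o(1)\}P(|N+z|\ge u)\quad\text{uniformly in }0\le u\le u_0 .
\end{equation}
The function $\min(|x|,u_0)^{q\gamma}I(|x|\ge t)$ is a nonnegative mixture of the indicators $I(|x|\ge u)$, $t\le u\le u_0$. Its expectations at $Z_j+z$ and at $N+z$ thus agree up to a factor $1+o(1)$. By (R.2), every moment of $Z_j$ is bounded, and the probability in \eqref{eq:cramer} is $O(p^{-8})$ at $u_0$. By the Cauchy--Schwarz inequality, truncation at $u_0$ changes either expectation by $O(p^{-3})$. Hence also
\[
\bar\Phi(t+1-z)\le Ef_t(N+z)^q\le2u_0^{q\gamma}\,\bar\Phi(t-z)+O(p^{-3}).
\]
Both bounds equal $p^{o(1)}e^{-(t-z)_+^2/2}$, and $e^{-(t-z)_+^2/2}\ge p^{-1}$. So the truncation error is negligible, and (i) follows.

(ii) Since $Ef_t(N)^2\ge2t^{2\gamma}\bar\Phi(t)$, \eqref{eq:hazard} gives $0\le-(\log\sigma)'(t)\le(1+t)/2\le\sqrt L$ on $(0,\tau]$. Let $\mathcal T$ be the set of multiples of $L^{-5/2}$ in $[0,\tau]$, which has at most $2L^3$ points. For every nonincreasing $g\ge0$,
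\begin{equation}\label{eq:grid}
\sup_{0\le t\le\tau}g(t)/\sigma(t)\le e^{\delta}\max_{t\in\mathcal T}g(t)/\sigma(t).
\end{equation}
Apply this to $g(t)=f_t(x)$, bound the maximum of $q$th powers by their sum, and use (i):
\[
E\bar f(Z_j+z)^q\le p^{o(1)}\max_{0\le s\le1-\eta}p^{-q(1-s)/2}\,e^{-(\sqrt{2sL}-z)_+^2/2}.
\]
The choices $(q,z)=(3,0)$ and $(1,a)$ give the stated bounds. The bound for $(1,0)$ is smaller than that for $(1,a)$.

(iii) By (i) and (R.4),
\[
EU(t)-\Delta(t)=o(1)-\sum_{j\in A}Ef_t(Z_j)/\sigma(t)=o(1),
\]
because the sum is at most $p^{1/2-\beta+o(1)}$. By \eqref{eq:var} and (i), the variances of $U(t)$ and $D(t)/\sigma(t)$ are at most
\[
\frac{C_0}{\sigma^2(t)}\Bigl\{\sum_{j\notin A}Ef_t(Z_j)^2+\sum_{j\in A}Ef_t(Z_j+a)^2\Bigr\}\le 2C_0+p^{o(1)}\frac{\Delta(t)}{\sigma(t)}\le p^{\kappa_\eta+o(1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ac}
For any centered Gaussian vector $(G_1,\ldots,G_K)$, any $R\ge1$ and any $w\in(0,1]$,
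\[
P\Bigl(1<\max_kG_k\le1+w\Bigr)\le3R^2w+K\bar\Phi(R).
\]
\end{lemma}

\begin{proof}
Discard the coordinates whose standard deviation is below $1/R$. The probability that one of them exceeds $1$ is at most $K\bar\Phi(R)$. For the others write $G_k=N_k/y_k$, with $N_k$ standard normal and $0<y_k\le R$. It remains to bound the probability that $0<\max_k(N_k-y_k)\le Rw$.

Let $E_k$ be the event that $k$ is the first index attaining this maximum. Condition on the residuals $N_l-E(N_lN_k)N_k$, which are independent of $N_k$. Since $E(N_lN_k)\le1$, increasing $N_k$ cannot destroy $E_k$. So $E_k$ says that $N_k$ lies in a half-line with left endpoint $v\in[-\infty,\infty]$. For $v\le u\le y_k+Rw$, \eqref{eq:hazard} gives $\phi(u)\le(1+2R)\bar\Phi(v)\le 3R\bar\Phi(v)$. Therefore
\[
P(E_k,\ y_k<N_k\le y_k+Rw)\le3R^2wP(E_k).
\]
Summing over the disjoint events $E_k$ completes the proof.
\end{proof}

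\begin{proof}[Proof of Proposition~\ref{prop:null}]
\textit{Step 1: Rounding the rejection boundary.} Let $c(t)=\hat\mu(t)+B\sigma(t)$, which is positive by (R.4). For integers $0\le k\le p^2$ put
\[
I_k=\{t\in(0,\tau]:k\le c(t)<k+1\}.
\]
Keep only the $K\le p^2+1$ indices for which $I_k$ is nonempty, and define
\[
t_k=\inf I_k,\qquad \sigma_k=\sigma(t_k),\qquad g_k=\sup_{t\in I_k}f_t,\qquad T_k=\sum_jg_k(Z_j)=\sup_{t\in I_k}T^\circ(t).
\]
Thus $g_k(x)$ is $|x|^\gamma$ times either $I(|x|\ge t_k)$ or $I(|x|>t_k)$. For $t\in I_k$, (R.4) gives $k\ge\mu_0(t)+(B-1)\sigma(t)-1$. Let $t$ decrease to $t_k$ within $I_k$, or take $t=t_k$ if $t_k\in I_k$. Since $\sigma_k\ge p^{\eta/2+o(1)}$, we obtain
\begin{equation}\label{eq:bk}
b_k:=k-ET_k\ge B\sigma_k/2\ge\sigma_k\ge1/\delta .
\end{equation}
Put $S_k=(T_k-ET_k)/b_k$. We claim that
\begin{equation}\label{eq:sandwich}
\begin{split}
\{\max_kS_k>1+2\delta\}&\subset\{M^\circ>B+\delta\},\\
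\{M^\circ>B-\delta\}&\subset\{\max_kS_k>1-\delta\}\cup\{T^\circ(0)>p^{3/2}\}.
\end{split}
\end{equation}
Indeed, $S_k>1+2\delta$ implies $T_k>k+1+\delta\sigma_k$, so $T^\circ(t)>c(t)+\delta\sigma(t)$ for some $t\in I_k$. Conversely, suppose that $T^\circ(t)>c(t)-\delta\sigma(t)$ and $T^\circ(0)\le p^{3/2}$. Then $c(t)<p^2$, so $t$ lies in some $I_k$, and $T_k>k-\delta b_k$. This proves \eqref{eq:sandwich}.

By Markov's inequality, $P\{T^\circ(0)>p^{3/2}\}=O(p^{-1/2})$. This settles the case $K=0$, so assume $K\ge1$.

\smallskip
\textit{Step 2: Gaussian replacement.} Let $\|\cdot\|$ be the maximum norm on $\mathbb R^K$. Write $S=\sum_j\xi_j$, where $\xi_{jk}=\{g_k(Z_j)-Eg_k(Z_j)\}/b_k$. By \eqref{eq:bk}, $\|\xi_j\|\le\bar f(Z_j)+E\bar f(Z_j)$. Proposition~\ref{prop:mom} and the bound $\bar f(x)\le|x|^\gamma$ give
\[
E\xi_{jk}^2\le2/p,\qquad E\|\xi_j\|^3\le p^{-1-\eta/2+o(1)},\qquad E\|\xi_j\|^4\le C.
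\]
Cut $\{1,\ldots,p\}$ into consecutive blocks of length $\ell=\lceil p^{\eta/8}\rceil$, the last possibly shorter. Let $\zeta_1,\ldots,\zeta_J$ be the sums of the $\xi_j$ over the blocks. Then
\begin{equation}\label{eq:blocks}
\sum_iE\|\zeta_i\|^3\le\ell^2\sum_jE\|\xi_j\|^3\le p^{-\eta/4+o(1)},\qquad
|E\zeta_{i-1,k}\zeta_{il}|\le\frac2p\sum_{d\ge1}d\rho(d)\le\frac Cp .
\end{equation}
Let $\Gamma_i$ be centered Gaussian with the covariance of $\zeta_i$, with the $\Gamma_i$ independent of one another and of the data. Put $G=\sum_i\Gamma_i$. The usual bound for a Gaussian maximum gives
\[
E\|\Gamma_i\|^3\le CL^{3/2}\max_k(E\zeta_{ik}^2)^{3/2}\le CL^{3/2}E\|\zeta_i\|^3 .
\]

Fix a smooth $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $y\in\mathbb R$ and $\lambda=\delta^{-1}\log(2K)$, set
\[
F(x)=\psi\Bigl(\delta^{-1}\Bigl\{\lambda^{-1}\log\sum_ke^{\lambda x_k}-y\Bigr\}\Bigr).
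\]
Then
\begin{equation}\label{eq:smooth}
I(\max_kx_k>y+2\delta)\le F(x)\le I(\max_kx_k>y).
\end{equation}
The absolute values of the partial derivatives of $\lambda^{-1}\log\sum_ke^{\lambda x_k}$ of orders $1,2,3$ sum to at most $1,2\lambda,6\lambda^2$, respectively. The corresponding sums for $F$ are therefore $O(L^8)$. The same holds for $F_i(x)=EF(x+\Gamma_{i+1}+\cdots+\Gamma_J)$.

Let $Y_i=\zeta_1+\cdots+\zeta_i$, with $Y_i=\zeta_i=0$ for $i\le0$. Telescoping,
\[
EF(S)-EF(G)=\sum_{i=1}^J\{EF_i(Y_{i-1}+\zeta_i)-EF_i(Y_{i-1}+\Gamma_i)\}.
\]
Expand at $Y_{i-1}$, and then move the base point of each derivative back by one or two blocks:
\begin{align*}
F_i(Y_{i-1}+\zeta_i)-F_i(Y_{i-1})&\approx F_i'(Y_{i-2})[\zeta_i]+F_i''(Y_{i-3})[\zeta_{i-1},\zeta_i]+\tfrac12F_i''(Y_{i-2})[\zeta_i,\zeta_i],\\
F_i(Y_{i-1}+\Gamma_i)-F_i(Y_{i-1})&\approx F_i'(Y_{i-1})[\Gamma_i]+\tfrac12F_i''(Y_{i-2})[\Gamma_i,\Gamma_i].
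\end{align*}
Here $\approx$ means equality up to $CL^8(\|\zeta_{i-2}\|^3+\|\zeta_{i-1}\|^3+\|\zeta_i\|^3+\|\Gamma_i\|^3)$.

In each term on the right of the first line, a full block separates the argument of the derivative from the factors in brackets. By (R.3), the expectation of each term factorizes, with error at most $CK^2L^8\ell^2\rho(\ell)=O(p^{-2})$. After factorization, the first term vanishes, and the second is $O(L^8/p)$ by \eqref{eq:blocks}. The third equals the expectation of the right side of the second line. Summing over $i$, we obtain, uniformly in $y$,
\[
|EF(S)-EF(G)|\le p^{-\eta/4+o(1)}+CL^8/\ell\to0 .
\]
With \eqref{eq:sandwich} and \eqref{eq:smooth}, this yields
\begin{equation}\label{eq:compare}
\begin{split}
P(M^\circ>B+\delta)&\ge P(\max_kG_k>1+4\delta)-o(1),\\
P(M^\circ>B-\delta)&\le P(\max_kG_k>1-3\delta)+o(1).
\end{split}
\end{equation}

\smallskip
\textit{Step 3: The window.} Apply Lemma~\ref{lem:ac} to $G/(1-3\delta)$ with $w=8\delta$ and $R=3\sqrt L$. The two Gaussian probabilities in \eqref{eq:compare} differ by at most $216L\delta+K\bar\Phi(3\sqrt L)$, which tends to zero. This proves \eqref{eq:window}.

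\smallskip
\textit{Step 4: The tail.} Put $V_k=\sum_jEg_k(Z_j)^2\le2\sigma_k^2$. The supports of the $g_k$ are nested, so \eqref{eq:var}, applied within each block, gives for all real $u_k$
\[
\Var\sum_ku_kb_kG_k\le C_0\sum_jE\Bigl\{\sum_ku_kg_k(Z_j)\Bigr\}^2=C_0\sum_{k,l}u_ku_l\min(V_k,V_l).
\]
Let $\mathcal W$ be a standard Brownian motion. The last display shows that $\{\mathcal W(C_0V_k)\}_k$ is distributed as $(b_kG_k)_k$ plus an independent centered Gaussian vector. Each coordinate of that vector is nonnegative with probability at least $1/2$. Hence, by \eqref{eq:bk},
\[
P(\max_kG_k>1/2)\le2P\{\mathcal W(C_0V_k)>B\sigma_k/4\text{ for some }k\}.
\]
Since $1\le\sigma_k^2\le3p$, the indices fall into $O(L)$ groups of the form $2^i\le\sigma_k^2<2^{i+1}$. By the reflection principle, each group contributes at most
\[
P\Bigl\{\sup_{u\le C_02^{i+2}}\mathcal W(u)>B2^{i/2}/4\Bigr\}\le e^{-B^2/(128C_0)}.
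\]
The second line of \eqref{eq:compare} now gives \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The type I error tends to zero by \eqref{eq:tail}. At $t_*=\sqrt{2s_*L}$ we have $\Delta(t_*)=p^{\kappa_\eta+o(1)}$. For any $B\le p^{o(1)}$, Proposition~\ref{prop:mom}(iii) and Chebyshev's inequality give
\begin{equation}\label{eq:power}
P(M\le B\mid H_1)\le P\{U(t_*)\le B\mid H_1\}\le p^{-\kappa_\eta+o(1)}\to0 .
\end{equation}

(ii) Compute $M$ under $H_1$ from the same noise as $M^\circ$. Only the coordinates in $A$ differ, so
\[
|M-M^\circ|\le\sum_{j\in A}\{\bar f(Z_j+a)+\bar f(Z_j)\}.
\]
By Proposition~\ref{prop:mom}(ii), the right side has mean at most $p^{\kappa_\eta+o(1)}=o(\delta)$. Markov's inequality and \eqref{eq:window} give
\begin{align*}
|1-\mathrm{Err}|&=|P(M>B)-P(M^\circ>B)|\\
&\le P(|M-M^\circ|>\delta)+P(B-\delta<M^\circ\le B+\delta)\to0.\qedhere
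\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Part (i) is \eqref{eq:power}. For (ii), let $t_\gamma$ maximize $\Delta_\gamma$ over the grid $\mathcal T$, and put $\Delta^*_\gamma=\Delta_\gamma(t_\gamma)$. By Proposition~\ref{prop:mom}(i) and the uniqueness of $s_*$, we have $\Delta_\gamma^*=p^{\kappa_\eta+o(1)}$ and $t_\gamma^2/(2L)\to s_*$. Since $T\le T^\circ+D$, \eqref{eq:grid} gives
\[
U_\gamma(t_\gamma)\le M_\gamma\le M_\gamma^\circ+e^\delta\max_{t\in\mathcal T}D_\gamma(t)/\sigma_\gamma(t).
\]
By \eqref{eq:tail}, $M^\circ_\gamma\le L$ with probability tending to one. Proposition~\ref{prop:mom}(iii), with a union bound over the $O(L^3)$ grid points, then shows that
\begin{equation}\label{eq:Mdelta}
M_\gamma=\{1+O_P(L^{-2})\}\Delta_\gamma^* .
\end{equation}

Fix $\gamma\in\{0,1\}$ and write $t=t_\gamma$. Then $t\asymp\sqrt L$, and $t-a\le\{1/2+o(1)\}t$ because $s_*\le4r$. Let $Q=|Z_j+a|$. By \eqref{eq:cramer} and \eqref{eq:hazard}, uniformly in $j$ and in bounded $u\ge0$,
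\[
P(Q\ge t+u/t\mid Q\ge t)=\{1+o(1)\}\frac{\bar\Phi(t-a+u/t)}{\bar\Phi(t-a)}\ge e^{-u/2}-o(1).
\]
Integrating over $u$ gives $E(Q\mid Q\ge t)\ge t+\{2-o(1)\}/t$. Hence, using Jensen's inequality when $\gamma=1$,
\[
ED_{\gamma+1}(t)\ge\bigl[t+\{2-o(1)\}/t\bigr]ED_\gamma(t).
\]
On the other hand, integration by parts gives
\[
\sigma_\gamma^2(t)=2pt^{2\gamma-1}\phi(t)\bigl[1+\{2\gamma-1+o(1)\}/t^2\bigr],
\]
and likewise with $\gamma+1$ in place of $\gamma$. So $\sigma_{\gamma+1}(t)/\sigma_\gamma(t)=t+\{1+o(1)\}/t$. As $t^2\le2L$, it follows that
\[
\Delta^*_{\gamma+1}\ge\Delta_{\gamma+1}(t)\ge\{1+1/(3L)\}\Delta_\gamma^* .
\]
This gap exceeds the error in \eqref{eq:Mdelta}, which proves (ii).
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Anderson, T. W.} (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \textit{Proc. Amer. Math. Soc.} \textbf{6} 170--176.

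\textsc{Arias-Castro, E., Cand\`es, E. J.} and \textsc{Plan, Y.} (2011). Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. \textit{Ann. Statist.} \textbf{39} 2533--2556.

\textsc{Chatterjee, S.} (2005). A simple invariance theorem. arXiv:math/0508213.

\textsc{Chen, L. H. Y., Fang, X.} and \textsc{Shao, Q.-M.} (2013). From Stein identities to moderate deviations. \textit{Ann. Probab.} \textbf{41} 262--293. arXiv:0911.5373.

\textsc{Chen, S. X., Li, J.} and \textsc{Zhong, P.-S.} (2014). Two-sample tests for high dimensional means with thresholding and data transformation. arXiv:1410.2848.

\textsc{Chernozhukov, V., Chetverikov, D.} and \textsc{Kato, K.} (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \textit{Ann. Statist.} \textbf{41} 2786--2819.

\textsc{Chernozhukov, V., Chetverikov, D.} and \textsc{Kato, K.} (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \textit{Probab. Theory Related Fields} \textbf{162} 47--70.

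\textsc{Chernozhukov, V., Chetverikov, D.} and \textsc{Kato, K.} (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

\textsc{Delaigle, A., Hall, P.} and \textsc{Jin, J.} (2011). Robustness and accuracy of methods for high dimensional data analysis based on Student's $t$-statistic. \textit{J. R. Stat. Soc. Ser. B} \textbf{73} 283--301.

\textsc{Donoho, D.} and \textsc{Jin, J.} (2004). Higher criticism for detecting sparse heterogeneous mixtures. \textit{Ann. Statist.} \textbf{32} 962--994.

\textsc{Hall, P.} and \textsc{Jin, J.} (2008). Properties of higher criticism under strong dependence. \textit{Ann. Statist.} \textbf{36} 381--402.

\textsc{Hall, P.} and \textsc{Jin, J.} (2010). Innovated higher criticism for detecting sparse signals in correlated noise. \textit{Ann. Statist.} \textbf{38} 1686--1732.

\textsc{Ingster, Yu. I.} (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \textit{Math. Methods Statist.} \textbf{6} 47--69.

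\textsc{Nazarov, F.} (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. In \textit{Geometric Aspects of Functional Analysis. Lecture Notes in Math.} \textbf{1807} 169--187. Springer, Berlin.

\textsc{Petrov, V. V.} (1995). \textit{Limit Theorems of Probability Theory}. Oxford Univ. Press, New York.

\textsc{Qiu, J.} (2025). Asymptotics of higher criticism via Gaussian approximation. arXiv:2511.06789.

\textsc{Rio, E.} (1997). About the Lindeberg method for strongly mixing sequences. \textit{ESAIM Probab. Statist.} \textbf{1} 35--61.

\textsc{Zhong, P.-S., Chen, S. X.} and \textsc{Xu, M.} (2013). Tests alternative to higher criticism for high-dimensional means under sparsity and column-wise dependence. \textit{Ann. Statist.} \textbf{41} 2820--2851.

\endgroup
\end{document}
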